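# The universal mixed Weil cohomology via systems of realisations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri-Viale proved that a universal mixed Weil cohomology exists, using a tower of free constructions and localisations. We give a short proof that uses none of them. Form the category of systems of realisations, as Deligne and Jannsen do, but with *all* cohomologies of bounded cardinality and *all* comparisons between them. The subcategory generated by the cohomology objects is universal.

## 1. The theorem

A category is *⊗-abelian* if it is $\mathbb Q$-linear, abelian and symmetric monoidal, with tensor product exact in each variable. A *⊗-functor* is an exact, $\mathbb Q$-linear, strong symmetric monoidal functor.

Let $k$ be a field. Let $\mathrm{DM}$ be a small model of Voevodsky's category of geometric motives over $k$ with rational coefficients, with unit written $\mathbb Z$. We use two standard facts ([V], [A, Ch. 16–18]):

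- $\mathrm{DM}$ is a rigid tensor triangulated category.
- As a thick subcategory, it is generated by the $M(X)(q)$ with $X$ smooth and connected and $q\in\mathbb Z$.

Let $\mathcal A$ be ⊗-abelian. Let $H:\mathrm{DM}^{op}\to\mathcal A$ be lax symmetric monoidal, with structure maps
$$\kappa:H(M)\otimes H(N)\to H(M\otimes N),\qquad \upsilon:\mathbf 1\to H(\mathbb Z).$$
Put $H^p(M)=H(M[-p])$ and $H^p(X)=H^p(M(X))$. The axioms of [BV, Def. 3.1.2] are the following.

- **(W1)** $H$ is $\mathbb Q$-linear and takes distinguished triangles to exact sequences.
- **(W2)** For each $M$, almost all $H^p(M)$ vanish. If $X$ is smooth of pure dimension $d$, then $H^p(X)=0$ for $p\notin[0,2d]$.
- **(W3)** $H^*$ is a strong symmetric monoidal functor to graded objects, with Koszul signs. That is, $\upsilon$ is invertible, $H^p(\mathbb Z)=0$ for $p\ne0$, and $\kappa$ induces isomorphisms $\bigoplus_{i+j=n}H^i(M)\otimes H^j(N)\to H^n(M\otimes N)$.
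- **(W4)** $H^p(\mathbb Z(1))=0$ for $p\neq0$, and $H^0(\mathbb Z)\to H^0(X)$ is invertible for geometrically connected $X$.

Let $L\in\mathcal A$ be invertible. A *mixed Weil cohomology* with values in $(\mathcal A,L)$ is such an $H$ together with an isomorphism $\mathrm{Tr}:H(\mathbb Z(1))\to L$. Degrees are normalised as in [BV, §1.1], so that the Lefschetz motive $\mathbb Z(1)[2]$ has its cohomology in degree 2. The source of $\mathrm{Tr}$ is written $H^2(\mathbb Z(1))$ in [BV, Def. 3.1.1].

These cohomologies form a category $\mathbf{MW}(\mathcal A,L)$, whose morphisms are the monoidal natural transformations compatible with $\mathrm{Tr}$.

A *pointed ⊗-functor* $(\mathcal A,L)\to(\mathcal A',L')$ is a ⊗-functor $F$ with an isomorphism $\alpha:FL\to L'$. It pushes $(H,\mathrm{Tr})$ forward to $(FH,\alpha\circ F\mathrm{Tr})$. Morphisms of pointed ⊗-functors are the monoidal natural isomorphisms compatible with the $\alpha$'s.

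The theorem also refers to regulators and to pure cohomologies.

**Regulators.** The maps $\kappa,\upsilon,\mathrm{Tr}$ identify $H(\mathbb Z(q))$ with $L^{\otimes q}$. A motivic cohomology class $x:M(X)\to\mathbb Z(q)[p]$ therefore gives $H^p(x):L^{\otimes q}\to H^p(X)$. Its twist is the regulator $r_H^{p,q}(x):\mathbf 1\to H^p(X)\otimes L^{\otimes-q}$.

**Pure cohomologies.** Let $\mathcal M_{\rm rat}$ be the category of Chow motives. Let $\iota:\mathcal M_{\rm rat}\to\mathrm{DM}^{op}$ be the usual symmetric monoidal functor, with $\iota h(X)=M(X)$ and $\iota\mathbb L=\mathbb Z(1)[2]$. By [BK2, Prop. 4.4.1], a *Weil cohomology* is a $\mathbb Q$-linear strong symmetric monoidal functor $K^*$ from $\mathcal M_{\rm rat}$ to finitely supported graded objects of $\mathcal A$, with an isomorphism $K^2(\mathbb L)\cong L$, such that:

- $K^*(\mathbb L)$ is concentrated in degree 2;
- effective motives have no cohomology in negative degrees;
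- $K^0(\mathbf 1)\to K^0(h(X))$ is invertible for geometrically connected $X$.

We write $(\mathcal W_{ab},W_{ab})$ for the pair that 2-represents Weil cohomologies with values in rigid ⊗-abelian categories [BK2, Cor. 5.2.2].

**Theorem 1** (Barbieri-Viale [BV, Thm. 3.2.1]). *There is a mixed Weil cohomology $MW$ with values in a pair $(\mathcal{MW},L_0)$, where $\mathcal{MW}$ is rigid and ⊗-abelian, with the following properties.*

1. *For every $(\mathcal A,L)$, rigid or not, pushing forward $MW$ is an equivalence of categories*
$$\{\text{pointed ⊗-functors }(\mathcal{MW},L_0)\to(\mathcal A,L)\}\longrightarrow\mathbf{MW}(\mathcal A,L).$$
*Thus each $H$ has a classifying functor $\Psi_H$ with an isomorphism $(\Psi_H)_*MW\cong H$, and this pair is unique up to unique isomorphism.*
2. *The restrictions $H\iota$ and $MW\iota$ are Weil cohomologies. Let $\Phi_H:\mathcal W_{ab}\to\mathcal A$ and $\Phi:\mathcal W_{ab}\to\mathcal{MW}$ classify them. There is a unique isomorphism $\Psi_H\Phi\cong\Phi_H$ compatible with the identifications of both push-forwards of $W_{ab}$ with $H\iota$.*
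3. *The regulator $r^{p,q}_H$ is $r^{p,q}_{MW}$ followed by $\Psi_H$.*

## 2. Previous work, and what is new

The only earlier proof I know is that of [BV], which follows the method of Barbieri-Viale and Kahn in the pure case [BK2]. It composes these constructions:

- Levine's universal lax monoidal functor [BK2, Thm. 3.1.1];
- a relative additive completion [BK2, Prop. 3.4.3];
- Freyd's free abelian category, with the right exact tensor product of Barbieri-Viale, Huber and Prest [BHP];
- a Serre quotient that makes the tensor product exact [BK1];
- two further Serre quotients that impose the axioms;
- formal inversion of the Lefschetz object, using Voevodsky's computation of the symmetry of $\mathbb Z(1)^{\otimes2}$.

Each stage needs its own monoidal structure and universal property.

**What is new is the proof, and the description of $\mathcal{MW}$ that it gives.** We construct one category, in which every operation is componentwise, and take a full subcategory. None of the constructions above is used, nor any lemma of [BV], nor any adjoint functor theorem. Parts 1 and 3 need only elementary category theory and the two stated facts about $\mathrm{DM}$. Part 2 also uses the defining property of $\mathcal W_{ab}$, whose existence follows from the same argument (§5).

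The ideas have classical sources. Systems of realisations are due to Deligne [D] and Jannsen [J]. Birkhoff [B] obtained free algebras as generated subalgebras of products. Obtaining an initial object as a limit over a solution set is Freyd's method [M, V.6, X.1], and two-dimensional versions appear in [Do] and [BLV]. Lemma 4 is a Löwenheim–Skolem argument. That dualisable objects are stable under kernels and cokernels is proved in [BK1]; we include a direct proof.

## 3. The construction

Let $\mathcal C$ be any small symmetric monoidal category. A *theory* $t=(\mathcal A_t,H_t)$ is a ⊗-abelian category with a lax symmetric monoidal functor $H_t:\mathcal C\to\mathcal A_t$.

A *morphism* $f=(F,\varphi):s\to t$ is a ⊗-functor $F:\mathcal A_s\to\mathcal A_t$ with a monoidal isomorphism $\varphi:FH_s\to H_t$. Composition is $(G,\psi)(F,\varphi)=(GF,\psi\circ G\varphi)$. An *isomorphism* $(F,\varphi)\cong(F',\varphi')$ of parallel morphisms is a monoidal natural isomorphism $\theta:F\to F'$ with $\varphi'\circ\theta H_s=\varphi$.

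Consider the smallest strictly full subcategory of $\mathcal A_t$ that contains $\mathbf 1$ and all $H_t(M)$ and is stable under finite sums, tensor products, kernels and cokernels. With $H_t$, it is a theory $\langle t\rangle$. Call $t$ *generated* if $\langle t\rangle=t$. The theory $\langle t\rangle$ is always generated.

A class $\mathcal K$ of theories is *closed* if it contains every theory that has a jointly faithful family of morphisms to members of $\mathcal K$.

**Theorem 2.** *Every closed class $\mathcal K$ contains a generated theory $u$ such that, for each $t\in\mathcal K$, there is a morphism $u\to t$, and any two such morphisms are uniquely isomorphic.*

**Lemma 3.** *If $s$ is generated, there is at most one isomorphism between two morphisms $s\to t$.*

*Proof.* Two isomorphisms $(F,\varphi)\cong(F',\varphi')$ agree on $\mathbf 1$. They agree on $H_s(M)$, where both equal $\varphi_M'^{-1}\varphi_M$. Since $F$ and $F'$ are exact and strong monoidal, the objects on which they agree are stable under isomorphisms, finite sums, tensor products, kernels and cokernels. ∎

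Fix an infinite cardinal $\lambda$ at least the number of arrows of $\mathcal C$. Call a theory *little* if its category has at most $\lambda$ arrows.

**Lemma 4.** *Let $t$ be a theory and $E$ a set of at most $\lambda$ arrows of $\mathcal A_t$. There is a little theory $s$ such that $\mathcal A_s$ is a subcategory of $\mathcal A_t$ containing $E$, and the inclusion is a morphism $s\to t$.*

*Proof.* Start with $E$, the values of $H_t$ on objects and arrows, its structure maps, and a zero object. Repeat the following enlargement countably many times. For the objects and arrows already present, adjoin:

- sources, targets, identities, zero arrows, composites, $\mathbb Q$-linear combinations, tensor products, and the associativity, unit and symmetry constraints;
- a biproduct diagram for each pair of objects, and a kernel and a cokernel for each arrow;
- every arrow $g$ such that $mg$ is present for a present monomorphism $m$ of $\mathcal A_t$, or $ge$ is present for a present epimorphism $e$ of $\mathcal A_t$.

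In the last clause $g$ is determined by two present arrows. So each round adds at most $\lambda$ arrows, and the union $\mathcal B$ has at most $\lambda$ arrows.

The last clause ensures that the chosen kernels and cokernels keep their universal properties in $\mathcal B$. It also ensures that an arrow of $\mathcal B$ invertible in $\mathcal A_t$ is invertible in $\mathcal B$. This applies to the constraints and to the maps from coimage to image. Hence $\mathcal B$ is symmetric monoidal and abelian, and its inclusion is exact. A faithful exact functor reflects exactness, so $\otimes$ is exact on $\mathcal B$. Take $s=(\mathcal B,H_t)$. ∎

The inclusion is faithful, so $s\in\mathcal K$ whenever $t\in\mathcal K$.

### Proof of Theorem 2

**Systems.** Let $D$ be the set of little members of $\mathcal K$ whose objects and arrows are labelled by ordinals less than $\lambda$. After relabelling, every little member of $\mathcal K$ belongs to $D$.

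A *system* $X$ consists of

- an object $X_t\in\mathcal A_t$ for each $t\in D$;
- an isomorphism $X_f:F(X_s)\to X_t$ for each morphism $f=(F,\varphi):s\to t$ between members of $D$.

No cocycle condition is imposed. An arrow $X\to Y$ is a family $a_t:X_t\to Y_t$ with $a_t\circ X_f=Y_f\circ F(a_s)$ for all $f$.

Every $F$ is a ⊗-functor, so sums, tensor products, kernels and cokernels of systems can be formed componentwise. Thus systems form a small ⊗-abelian category $\mathcal S$. Put
$$H(M)_t=H_t(M),\qquad H(M)_f=\varphi_M .$$
Every $\varphi$ is natural and monoidal, so this defines a lax symmetric monoidal functor $H:\mathcal C\to\mathcal S$. Define
$$u=\langle(\mathcal S,H)\rangle .$$

The projections $p_t:u\to t$, for $t\in D$, are jointly faithful. Hence $u\in\mathcal K$. For each $f:s\to t$ between members of $D$, the maps $X_f$ form, by construction, an isomorphism
$$c_f:\ f\,p_s\cong p_t.\tag{1}$$

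**Existence.** Let $t\in\mathcal K$. Lemma 4 gives a morphism $s\to t$ with $s\in D$. Compose it with $p_s$.

**The identity of $u$ factors through a little theory.** Lemma 4, applied to $u$ itself, gives $i:s\to u$ with $s\in D$. Put $n=i\,p_s$, with underlying functor $N$. We claim that
$$i\,p_s\cong\mathrm{id}_u.\tag{2}$$

For $t\in D$, the composite $p_t\,i$ is a morphism between members of $D$. So (1) gives an isomorphism $\theta_t:p_t\,n\cong p_t$.

Let $f=(F,\varphi):t\to t'$ be a morphism between members of $D$. Both $c_f\circ f\theta_t$ and $\theta_{t'}\circ c_fn$ are isomorphisms $f\,p_t\,n\cong p_{t'}$. They are equal by Lemma 3. On an object $X$, this says
$$X_f\circ F(\theta_{t,X})=\theta_{t',X}\circ(NX)_f .$$
Therefore $(\theta_{t,X})_{t\in D}$ is an isomorphism of systems $NX\to X$. It is natural, monoidal and compatible with $H$, because each component is. This proves (2).

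**Uniqueness.** Let $g,h:u\to t$ be morphisms. The morphisms $gi,hi:s\to t$ involve at most $\lambda$ arrows of $\mathcal A_t$: the values of the two functors, their monoidal structure maps, and the comparison maps $\varphi_M$.

Apply Lemma 4 to these arrows. We get an inclusion $j:s'\to t$ with $s'\in D$, and factorisations $gi=jg'$ and $hi=jh'$. Here $g',h':s\to s'$ are morphisms of theories, since $j$ reflects exactness and invertibility. By (2) and (1),
$$g\cong g\,i\,p_s=j\,g'p_s\cong j\,p_{s'}\cong j\,h'p_s=h\,i\,p_s\cong h .$$
The isomorphism is unique by Lemma 3. ∎

## 4. Proof of Theorem 1

Take $\mathcal C=\mathrm{DM}^{op}$, and let $\mathcal K$ be the class of theories satisfying (W1)–(W4).

### Step 1. The class $\mathcal K$ is closed

For $H$ in $\mathcal K$, axioms (W3) and (W4) give
$$H^p(M(1))\cong H^p(M)\otimes H(\mathbb Z(1)).$$
Taking $M=\mathbb Z(-1)$ and $p=0$ shows that $H(\mathbb Z(1))$ is invertible. So $M$ and $M(1)$ have cohomology in the same degrees.

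Call $M$ *uniformly bounded* if there is a $b$ such that $H^p(M)=0$ for all $|p|>b$ and all $H$ in $\mathcal K$. By (W1), these motives form a thick subcategory. By (W2) and the preceding paragraph, it contains the generators $M(X)(q)$. So every motive is uniformly bounded.

Now let $(F_i,\varphi_i):(\mathcal A,H)\to(\mathcal A_i,H_i)$ be a jointly faithful family with targets in $\mathcal K$. The $F_i$ jointly detect equality of arrows and vanishing of objects. Being exact, they also detect exactness and invertibility.

Uniform boundedness now gives the first half of (W2) for $H$, so the sums in (W3) are finite. Every remaining condition asserts an equality, a vanishing, an exactness or an invertibility. Via $\varphi_i$, the functor $F_i$ carries it to the same assertion for $H_i$. So it holds for $H$, and $\mathcal K$ is closed.

Let $u=(\mathcal{MW},MW)$ be given by Theorem 2. Put $L_0=MW(\mathbb Z(1))$ and $\mathrm{Tr}=\mathrm{id}$.

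### Step 2. Rigidity

In a ⊗-abelian category, dualisable objects are stable under finite sums and tensor products. We check kernels and cokernels.

Let $a:X\to Y$ be an arrow between dualisable objects. Let $e:Y\to Q$ be its cokernel, and $m:K\to Y^\vee$ the kernel of $a^\vee$. The map $\mathrm{ev}_Y(m\otimes1)$ kills the image of $1_K\otimes a$, and the map $(e\otimes1)\mathrm{coev}_Y$ is killed by $1_Q\otimes a^\vee$. Exactness of $\otimes$ therefore gives $\varepsilon:K\otimes Q\to\mathbf 1$ and $\eta:\mathbf 1\to Q\otimes K$ with
$$\varepsilon(1\otimes e)=\mathrm{ev}_Y(m\otimes1),\qquad(1\otimes m)\eta=(e\otimes1)\mathrm{coev}_Y .$$
The triangle identities for $Y$ yield
$$(1\otimes\varepsilon)(\eta\otimes1)\,e=e,\qquad m\,(\varepsilon\otimes1)(1\otimes\eta)=m .$$
Cancelling $e$ and $m$ shows that $Q$ and $K$ are dual to each other. The same argument for $a^\vee$ shows that $\ker a\cong\ker a^{\vee\vee}$ is dualisable.

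For $H$ in $\mathcal K$, the functor $T_H=\bigoplus_pH^p$ is strong monoidal by (W3). It need not be symmetric, but it preserves duals. Since $\mathrm{DM}$ is rigid, $T_H(M)$ is dualisable. So is $H(M)$, being the kernel of an idempotent on $T_H(M)$. As $u$ is generated, $\mathcal{MW}$ is rigid.

### Step 3. Representability

*Essential surjectivity.* Given $(H,\mathrm{Tr})$ with values in $(\mathcal A,L)$, Theorem 2 provides $(\Psi,\varphi):u\to(\mathcal A,H)$. Point $\Psi$ by $\alpha=\mathrm{Tr}\circ\varphi_{\mathbb Z(1)}$. Then $\varphi$ is an isomorphism from the push-forward of $MW$ to $(H,\mathrm{Tr})$.

*Full faithfulness.* Let $(F,\alpha)$ and $(G,\beta)$ be pointed ⊗-functors, and let $\nu:F\,MW\to G\,MW$ be a morphism of their push-forwards. It induces a monoidal transformation $T_{F\,MW}\to T_{G\,MW}$. A monoidal transformation between strong monoidal functors on a rigid category is invertible: its inverse at $M$ is the transpose of its component at $M^\vee$. Hence $\nu$ is invertible.

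Thus $(F,\nu)$ and $(G,\mathrm{id})$ are two morphisms $u\to(\mathcal A,G\,MW)$. By Theorem 2, there is exactly one monoidal isomorphism $\theta:F\to G$ with $\theta MW=\nu$. It respects the pointings, since $\beta\circ\theta_{L_0}=\beta\circ\nu_{\mathbb Z(1)}=\alpha$. This proves part 1.

### Step 4. The two compatibilities

The functor $H^*\iota$ is strong symmetric monoidal by (W3). Effective Chow motives are summands of motives $h(X)$, so by (W2) they have no cohomology in negative degrees. The other conditions for a Weil cohomology are given by (W4) and $\mathrm{Tr}$.

By Step 2, the dualisable objects of $\mathcal A$ form a rigid ⊗-abelian category containing $L$ and the values of $H$ and $\Psi_H$. So we may assume that $\mathcal A$ is rigid. We have
$$(\Psi_H\Phi)_*W_{ab}\cong(\Psi_H)_*(MW\iota)\cong H\iota\cong(\Phi_H)_*W_{ab}.$$
By the defining property of $\mathcal W_{ab}$, this composite comes from a unique isomorphism $\Psi_H\Phi\cong\Phi_H$. This proves part 2.

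Finally, $r^{p,q}_H(x)$ is built from $H^p(x)$, $\kappa$, $\upsilon$ and $\mathrm{Tr}$. The isomorphism $(\Psi_H)_*MW\cong H$ respects all four, so it identifies $\Psi_H(r^{p,q}_{MW}(x))$ with $r^{p,q}_H(x)$. This proves part 3. ∎

## 5. Complements

Other universal objects of [BV] and [BK2] come from Theorem 2 by changing the class.

**Tight cohomologies.** Tightness [BV, Def. 3.2.2] asks that certain objects $H^p(U)$ vanish and that certain arrows built from $H,\kappa,\upsilon$ be invertible. The class remains closed by the argument of Step 1. Steps 2 and 3 then give the universal tight mixed Weil cohomology.

**Universal enrichments.** An enrichment of $t\in\mathcal K$ is a theory with a faithful morphism to $t$. The theories having a jointly faithful family of morphisms to $t$ form a closed subclass of $\mathcal K$, which contains all enrichments. Let $u_t$ be its universal member. All morphisms $u_t\to t$ are isomorphic and together they are jointly faithful, so each is faithful. Hence $u_t$ is the initial enrichment of $t$.

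**The pure case.** Take $\mathcal C=\mathcal M_{\rm rat}\times\mathbb Z$, with $\mathbb Z$ discrete and with the Koszul symmetry, as in [BK2, §3.2]. Theories are then graded functors with an external product. Every Chow motive is a summand of some $h(X)\otimes\mathbb L^{\otimes q}$. By effectivity and Poincaré duality, $h(X)$ has Weil cohomology only in degrees $0,\dots,2\dim X$. This gives the uniform bound in Step 1. Steps 1–3, with $H^2(\mathbb L)$ in place of $H(\mathbb Z(1))$, then construct $\mathcal W_{ab}$.

**The meaning of uniqueness.** In [BV, Thm. 3.2.1], $\Psi_H$ is called "the unique extension" of $\Phi_H$. This must be read as uniqueness among functors classifying $H$, as in [BV, §1.2] and in Theorem 1, because $\Phi_H$ alone does not determine $\Psi_H$.

For example, let $k=\mathbb C$ and let $H$ be the realisation in mixed Hodge structures [HM, Ch. 6]. Then $H$ and $\mathrm{gr}^WH$ have isomorphic restrictions to Chow motives. They are not isomorphic, since $H^1(\mathbb G_m,\{1,2\})$ is a non-split extension of $\mathbb Q(-1)$ by $\mathbb Q(0)$, with class $\log2\in\mathbb C/2\pi i\mathbb Q$.

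## References

- [A] Y. André, *Une introduction aux motifs*, Panoramas et Synthèses 17, SMF, 2004.
- [B] G. Birkhoff, *On the structure of abstract algebras*, Proc. Cambridge Philos. Soc. 31 (1935).
- [BV] L. Barbieri-Viale, *Mixed motives*, arXiv:2501.14106.
- [BHP] L. Barbieri-Viale, A. Huber, M. Prest, *Tensor structure for Nori motives*, Pacific J. Math. 306 (2020).
- [BK1] L. Barbieri-Viale, B. Kahn, *A universal rigid abelian tensor category*, arXiv:2111.11217.
- [BK2] L. Barbieri-Viale, B. Kahn, *Universal Weil cohomology*, arXiv:2401.14127.
- [BLV] J. Bourke, S. Lack, L. Vokřínek, *Adjoint functor theorems for homotopically enriched categories*, arXiv:2006.07843.
- [D] P. Deligne, *Le groupe fondamental de la droite projective moins trois points*, in *Galois groups over $\mathbb Q$*, Springer, 1989.
- [Do] M. Dostál, *A two-dimensional Birkhoff's theorem*, arXiv:1509.00763.
- [HM] A. Huber, S. Müller-Stach, *Periods and Nori motives*, Springer, 2017.
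- [J] U. Jannsen, *Mixed motives and algebraic K-theory*, Lecture Notes in Math. 1400, Springer, 1990.
- [M] S. Mac Lane, *Categories for the working mathematician*, 2nd ed., Springer, 1998.
- [V] V. Voevodsky, *Triangulated categories of motives over a field*, in *Cycles, transfers, and motivic homology theories*, Ann. of Math. Studies 143, 2000.
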